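\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\def\eps{\varepsilon}
\def\cM{\mathcal M}
\def\cB{\mathcal B}
\def\cH{\mathcal H}
\def\cN{\mathcal N}
\def\cE{\mathcal E}
\def\KK{\mathbb K}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}

\begin{document}

\begin{center}
{\Large\bf Expansion of nested sums with unbalanced rational parameters at several levels}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
I study nested sums in which each level of summation carries its own variable and an arbitrary ratio of Gamma functions, expanded around rational parameters.
I derive three conditions which are necessary for the expansion to consist of multiple polylogarithms.
An algorithm shows that they are sufficient whenever the unbalanced part is that of a binomial coefficient $\binom{(r+s)n+a}{rn+b}$ or of its inverse.
This factor may enter and leave at any number of levels.
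The two results decide all cases except those built from a finite list of sporadic algebraic hypergeometric functions, and they settle the half-integer case of these sums completely.
As an application, the conjugation algorithms for nested sums are extended to half-integers.
\end{abstract}

\section{Introduction}

Calculations in dimensional regularisation often end with hypergeometric sums whose parameters depend on a small quantity $\eps$.
One would like to know when the coefficients of the $\eps$-expansion are multiple polylogarithms.
Around integer parameters, the algorithms of Moch, Uwer and Weinzierl \cite{MUW} produce such expansions for large classes of nested sums.
Weinzierl \cite{W} extended them to rational parameters in two situations.
Either each fraction in the numerator is balanced by the same fraction in the denominator, or there is a single unbalanced fraction, attached to the outermost summation.
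The two algorithms of \cite{MUW} which involve a conjugation were not extended.

Further families have been found since.
Refs.~\cite{KWY,KK,BO} treat functions whose differential equation is made rational by a change of variable.
Refs.~\cite{Au,XZ,SZ} treat series with harmonic sums and a factor such as $\binom{2n}{n}$, $\binom{3n}{n}$ or $\binom{4n}{2n}$ in the outermost summation.
Massive three-loop calculations lead beyond this, to sums with binomial coefficients at several levels.
Ablinger, Bl\"umlein, Raab and Schneider \cite{ABRS} convert these into iterated integrals with square roots, which in general cannot be rationalised simultaneously \cite{Raab}.
Such integrals may or may not be polylogarithms.
Duhr and Brown \cite{DB} give one which is not, whereas volumes of orthoschemes \cite{Rud} and one-loop integrals \cite{Mork} are polylogarithmic.
I know of no earlier criterion for sums which are unbalanced at several levels.

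Here I give such a criterion, for any depth and any order in $\eps$.
The relevant data are the unbalanced parts of the products of the first $j$ terms of the sum.
For a polylogarithmic expansion these can take only one non-zero value, which must satisfy two further conditions.
Conversely, I construct the expansion for all the infinite families allowed by these conditions.
The sporadic cases of Schwarz and of Beukers and Heckman \cite{BH} remain undecided.

The construction does not rationalise the algebraic functions which occur.
It treats a fractional exponent as a free parameter, derives a first-order recurrence in this parameter, and solves the recurrence by a Laplace integral.
The idea of such a recurrence comes from dimensional recurrence relations \cite{Tar,Lee}.
For the simplest kernels, products of two powers of linear functions, a related contiguity relation appears in the work of Hirose and Sato \cite{HS}.
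In the square-root case these kernels are of the kind met in \cite{Rud,Mork}.

Sect.~\ref{sec:known} collects the known facts which are used, and sect.~\ref{sec:crit} states the criterion.
Sect.~\ref{sec:algo} contains the algorithm, and sect.~\ref{sec:nec} proves that the conditions are necessary.
Sect.~\ref{sec:appl} applies the results to iterated binomial sums, to conjugations and to Lauricella functions.
Conclusions are drawn in sect.~\ref{sec:concl}.
An appendix proves a lemma on polylogarithms without logarithmic singularities.

\section{Known properties of polylogarithms and hypergeometric equations}
\label{sec:known}

\subsection{Multiple polylogarithms}

Multiple polylogarithms are the iterated integrals
\[
G(a_1,\dots,a_w;b)=\int_0^b\frac{dt}{t-a_1}\,G(a_2,\dots,a_w;t),
\]
with the usual regularisation.
Let $\cM$ be the algebra generated by the complex algebraic functions of the variables at hand and by all branches of these integrals with algebraic functions as arguments.
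I use three standard facts \cite{Gon,Brown}.
\begin{itemize}
\item[(P1)] $\cM$ is closed under differentiation, analytic continuation and algebraic changes of variables.
The differential of a polylogarithm is a sum of polylogarithms of lower weight times forms $d\ln g$ with $g$ algebraic.
In one variable, an element of $\cM$ is therefore a combination, with algebraic coefficients, of iterated integrals of such forms.
It has moderate growth, and a subgroup of finite index of the monodromy group acts unipotently on the span of its branches.
\item[(P2)] For generic $x$, a function $f(\eta,x)\in\cM$ has an expansion at $\eta=0$ in terms $\eta^{k/q}\ln^l\eta$, with coefficients in $\cM$.
In particular, limits and Taylor coefficients stay in $\cM$.
\item[(P3)] Iterated integrals of one-forms which are rational in the integration variable and algebraic in the other variables lie in $\cM$.
\end{itemize}

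\subsection{Hypergeometric equations}
\label{sec:hyp}

Consider a term $h(n)=\prod_i\Gamma(n+a_i)/\Gamma(n+b_i)$ with rational parameters.
Its {\it imbalance} is the formal combination
\[
m=\sum_i[a_i]-\sum_i[b_i]
\]
of classes in $\QQ/\ZZ$.
I write $m(c)$ for the coefficient of $[c]$, and $\gamma(m)=\sum_c m(c)\,c\in\QQ/\ZZ$.
If $m\neq0$, then $h(n)$ is a rational function of $n$ times
\[
V(n)=\prod_{i=1}^p\frac{(\alpha_i)_n}{(\beta_i)_n},\qquad \alpha_i,\beta_i>0,\quad \alpha_i-\beta_j\notin\ZZ .
\]
With $\theta=z\,d/dz$, the operator belonging to $m$ is
\begin{equation}
\label{L}
L(z)=\prod_{i=1}^p(\theta+\beta_i-1)-z\prod_{i=1}^p(\theta+\alpha_i).
\end{equation}
I call $m$ {\it of binomial type} if $m$ or $-m$ is the imbalance of
\begin{equation}
\label{bintype}
\frac{\Gamma((r+s)n+\lambda+\nu)}{\Gamma(rn+\lambda)\,\Gamma(sn+\nu)},\qquad r\ge1,\quad s\ge0,\quad\lambda,\nu\in\QQ .
\end{equation}
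Here $r$ and $s$ are integers, the Gamma functions are split by the multiplication formula, and the last one is omitted for $s=0$.
The choice $r=1$, $s=0$ gives every single unbalanced ratio $\Gamma(n+a)/\Gamma(n+b)$.

The following facts are taken from \cite{BH}.
\begin{itemize}
\item[(H1)] An operator of the form (\ref{L}) has the exponents $1-\beta_i$ at $0$ and $\alpha_i$ at $\infty$.
At $z=1$ it has $p-1$ independent holomorphic solutions and the further exponent $\delta=\sum\beta_i-\sum\alpha_i-1$.
If no $\alpha_i-\beta_j$ is an integer, the monodromy is irreducible, and at $z=1$ it is a pseudo-reflection, that is, the identity plus a matrix of rank one.
\item[(H2)] Conversely, consider an irreducible Fuchsian system with singularities $0,1,\infty$ and a pseudo-reflection at $1$.
It is equivalent to the operator (\ref{L}) with the same exponents modulo $\ZZ$, and no $\alpha_i-\beta_j$ is an integer.
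\item[(H3)] The monodromy of $L$ is finite if and only if, for each integer $k$ prime to the denominators, the points $e^{2\pi ik\alpha_j}$ and $e^{2\pi ik\beta_j}$ alternate on the unit circle.
\item[(H4)] If the monodromy is finite and $m$ is not of binomial type, then $m$ is the imbalance of $V_0(kn+\lambda)$.
Here $k$ is a positive integer, $\lambda\in\QQ$, and $V_0$ belongs to a finite list, formed by Schwarz's polyhedral cases and table 8.3 of \cite{BH}.
This combines theorems 5.3, 5.8 and 7.1 there.
I call such an $m$ {\it sporadic}.
\end{itemize}

\section{A criterion for the expansion around rational numbers}
\label{sec:crit}

The sums considered in this paper are
\begin{equation}
\label{S}
S=\sum_{n_1>\dots>n_d\ge0}h_1(n_1)x_1^{n_1}\cdots h_d(n_d)x_d^{n_d},\qquad
h_j(n)=\prod_i\frac{\Gamma(n+a_{ji}+\eps_{ji})}{\Gamma(n+b_{ji}+\eps'_{ji})}.
\end{equation}
The parameters $a_{ji}$, $b_{ji}$ are positive rational numbers, and each Gamma function has its own expansion variable.
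Factors $1/(n+c)$ are ratios of this form.
The sum converges if $|x_1\cdots x_j|<1$ for all $j$.
I call $S$ {\it polylogarithmic} if each of its Taylor coefficients in the $\eps$'s lies in $\cM$ as a function of $x_1,\dots,x_d$.

Let $m_j$ be the imbalance of the product $h_1(n)\cdots h_j(n)$ at $\eps=0$, and put $m_0=0$.
If all $m_j$ vanish, $S$ is polylogarithmic by \cite{W}.
For the remaining sums I introduce three conditions.
\begin{itemize}
\item[(C1)] All non-zero $m_j$ are equal to one and the same $m$.
\item[(C2)] $m(0)\neq0$, and $m(c)\neq0$ for every parameter $c$ in eq.~(\ref{S}).
\item[(C3)] The operator $L$ belonging to $m$ has finite monodromy.
\end{itemize}

\noindent{\bf Theorem.} {\it Suppose that not all $m_j$ vanish.
\begin{itemize}
\item[(a)] If $S$ is polylogarithmic, then (C1), (C2) and (C3) hold.
For (C1), (C3) and $m(0)\neq0$ it is enough that $S$ lies in $\cM$ at $\eps=0$.
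\item[(b)] If (C1) and (C2) hold and $m$ is of binomial type, then $S$ is polylogarithmic.
\end{itemize}}

By (H4), the three conditions are thus necessary and sufficient unless $m$ is sporadic.
By (H3), they can be checked in finitely many steps.
No exception arises if the first unbalanced level contains only one unbalanced ratio.
Nor does one arise for half-integer parameters.
In that case $m_j=B_j([\frac12]-[0])$ with integers $B_j$, and (C3) forces $|B_j|\le1$.
So a half-integer sum (\ref{S}) is polylogarithmic if and only if
\[
\mbox{all }B_j\in\{0,1\}\qquad\mbox{or}\qquad\mbox{all }B_j\in\{0,-1\}.
\]
In part (b) the $\eps$'s may afterwards be taken proportional to a single $\eps$, and by (P2) the $x_j$ may be specialised.

\section{Algorithms for sums of binomial type}
\label{sec:algo}

This section proves part (b).
Subsection \ref{sec:tri} converts the sum into a triangular system of differential equations.
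Subsection \ref{sec:lines} describes such systems in terms of straight lines in a plane and an exponent $\mu$.
Subsection \ref{sec:rec} solves them as formal series in $1/\mu$.
In subsection \ref{sec:sum} the series are summed and the base point is restored.

\subsection{Reduction to a triangular system}
\label{sec:tri}

The formula
\[
\frac{\Gamma(n+c+\eps)}{\Gamma(n+c)}=\frac{\Gamma(c+\eps)}{\Gamma(c)}\prod_{l=0}^{n-1}\Bigl(1+\frac{\eps}{l+c}\Bigr)
\]
shows that the expansion multiplies the summand at $\eps=0$ by polynomials in the sums $\sum_{l<n_j}(l+c)^{-k}$.
We order the new indices relative to the old ones, as in the multiplication of nested sums \cite{MUW}.
Each Taylor coefficient of $S$ then becomes a combination, with constant coefficients, of sums
\begin{equation}
\label{T}
T=\sum_{n_1>\dots>n_w\ge0}\;\prod_{j=1}^wR_j(n_j)\,V(n_j)^{B_j-B_{j-1}}\,\xi_j^{n_j},\qquad B_0=0 .
\end{equation}
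Here $\xi_1=x_1=:z$, and each other $\xi_j$ is $1$ or one of $x_2,\dots,x_d$.
A new index carries no factor $V$, so (C1) gives $B_j\in\{0,1\}$.
The $R_j$ are rational functions, and by (C2) their poles lie at points $-c$ with $m(c)\ne0$.

Put $\eta_j=\xi_2\cdots\xi_j$, with $\eta_1=1$, and $\rho(n)=V(n+1)/V(n)$.
Working from the inside out, define
\begin{equation}
\label{fg}
f_j(n)=R_j(n)g_j(n),\qquad
g_j(n)=V(n)^{B_j}\eta_j^n\sum_{l=0}^{n-1}\frac{f_{j+1}(l)}{V(l)^{B_j}\eta_j^l},
\end{equation}
where for $j=w$ the last sum is replaced by $1$.
Then $T=\sum_n f_1(n)z^n$ and, with $f_{w+1}=0$,
\begin{equation}
\label{grec}
g_j(n+1)=\eta_j\,\rho(n)^{B_j}\bigl(g_j(n)+f_{j+1}(n)\bigr).
\end{equation}
Write $R_j=P_j/Q_j$.
The generating series $F_j$, $G_j$ of $f_j$, $g_j$ satisfy $Q_j(\theta)F_j=P_j(\theta)G_j$ and
\begin{align*}
L(\eta_jz)\,G_j&=\eta_jz\prod_i(\theta+\alpha_i)F_{j+1}+\mbox{const}&&\mbox{if }B_j=1,\\
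(1-\eta_jz)\,G_j&=\eta_jzF_{j+1}+\mbox{const}&&\mbox{if }B_j=0.
\end{align*}
The constants are annihilated by $\theta$, and $m(0)\neq0$.

Let $\KK$ be the field of algebraic functions of $x_2,\dots,x_d$ and of a base point $z_0$.
We have found that $T$ is a component of a power series solution $\vec F(z)$ of a block triangular system over $\KK(z)$.
The system does not involve $z_0$, and its diagonal blocks are the equations
\begin{equation}
\label{blocks}
L(yz)\quad\mbox{with }y\in\KK^\times,\qquad\qquad\theta+c\quad\mbox{with }m(c)\neq0 .
\end{equation}

\noindent{\bf Proposition.} {\it Let $m$ be of binomial type.
For any such system, the fundamental matrix $U(z,z_0)$ with $U(z_0,z_0)=1$ has entries in $\cM$.}

\medskip
This implies part (b).
Indeed, $\vec F(z)=U(z,z_0)\vec F(z_0)$, and $U$ grows at most like a power of $1/z_0$.
We may therefore replace $\vec F(z_0)$ by a sufficiently long Taylor polynomial and let $z_0\to0$.
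The limit lies in $\cM$ by (P2).
The rest of this section proves the proposition.

\subsection{Lines and kernels}
\label{sec:lines}

The substitution $z\to1/z$ replaces $m(c)$ by $-m(-c)$.
Multiplying all unknowns by a rational power of $z$ translates $m$.
Both operations preserve the form (\ref{blocks}).
We may thus assume that $m$ is the imbalance of (\ref{bintype}) with $\lambda=0$, and we put $\mu_0=-\nu$.

Consider the plane with coordinates $X,Y$ and the function
\[
z=X^sY^r .
\]
A {\it line} will mean a straight line over $\KK$, other than the axes, on which $z$ is not constant.
Let $\Omega$ be the algebraic closure of $\KK(z)$.
The points of a line $\ell$ over the generic value $z$ are its {\it sheets} $u$, with coordinates $X_u,Y_u\in\Omega$.
Choose a basis $e_1,e_2,\dots$ of the function field of $\ell$ over $\KK(z)$.
Then $(e_i(u)X_u^\mu)_{i,u}$ is a fundamental matrix of a Fuchsian system $M_\ell(\mu)$ with coefficients in $\KK(z)$.
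At $\mu=\mu_0$ all solutions are algebraic, so $M_\ell(\mu_0)$ is a direct sum of irreducible systems.

Each block in (\ref{blocks}) is such a summand.
The lines $X=1$, $Y=1$ (for $s>0$) and $X=Y$ give the powers
\begin{equation}
\label{powers}
z^{k/r},\qquad z^{(\mu_0+k)/s},\qquad z^{(\mu_0+k)/(r+s)},\qquad k\in\ZZ .
\end{equation}
These include all $z^{-c}$ with $m(c)\neq0$.
On the line $X+\omega Y=1$ we have $z=\omega^{-r}X^s(1-X)^r$.
Choose $\omega$ such that the point $X=s/(r+s)$ lies over $z=1/y$.
This is the only ramification outside $0$ and $\infty$, and its monodromy is a pseudo-reflection.
For $s>0$ it exchanges two sheets, and for $s=0$ it multiplies one solution by $e^{2\pi i\mu_0}\neq1$.
At $0$ the solutions behave like the first two families in (\ref{powers}), and at $\infty$ like the third.
Exactly one irreducible summand is ramified at $1/y$.
The others are powers of $z$, which cancel from the imbalance.
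By (H2), the ramified summand is $L(yz)$.

After adding the complementary summands, we may assume that the diagonal blocks of our system are systems $M_\ell(\mu_0)$.
A {\it kernel} from $\ell'$ to $\ell$ is a matrix $N_{uv}\in\Omega$, indexed by the sheets $u$ of $\ell$ and $v$ of $\ell'$, such that
\[
\sigma(N_{uv})=N_{\sigma u,\sigma v}\qquad\mbox{for all }\sigma\in\mathrm{Gal}(\Omega/\KK(z)).
\]
Products of kernels are kernels.
Put $N^{[\mu]}_{uv}=(X_v/X_u)^\mu N_{uv}$.
Conjugation with the fundamental matrices of the diagonal blocks brings each off-diagonal block to the form $N^{[\mu_0]}$.
By variation of constants, $U$ is a finite combination, with algebraic coefficients, of entries of the matrices
\begin{equation}
\label{I}
I(z,z_0)=\int_{z_0}^zdz_1\,N_1^{[\mu]}(z_1)\int_{z_0}^{z_1}dz_2\,N_2^{[\mu]}(z_2)\cdots\int_{z_0}^{z_{w-1}}dz_w\,N_w^{[\mu]}(z_w)
\end{equation}
at $\mu=\mu_0$.
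Here $N_j$ is a kernel from $\ell_j$ to $\ell_{j-1}$.

The sheets of all these lines together define in general a curve of high genus.
Any two sheets, however, define a rational curve.

\medskip
\noindent{\bf Lemma 1.} {\it For sheets $u$ of $\ell$ and $v$ of $\ell'$ there are $\tau\in\Omega$, $\kappa\in\KK^\times$ and an integer $e\ge0$ with
\[
\KK(X_u,Y_u,X_v,Y_v)=\KK(\tau),\qquad X_v/X_u=\kappa\tau^e .
\]
One has $e>0$ unless a scaling $(X,Y)\to(aX,bY)$ with constants obeying $a^sb^r=1$ maps $\ell$ to $\ell'$.}

\medskip
To see this, put $a=X_v/X_u$ and $b=Y_v/Y_u$, so that $a^sb^r=1$.
If $a,b\in\KK$, this scaling maps $\ell$ to $\ell'$, the field is that of $\ell$, and $e=0$.
Otherwise $(a,b)$ is a generic point of a component of the curve $a^sb^r=1$.
Then $\KK(a,b)=\KK(\tau)$, where $a=\kappa\tau^e$, $b=\kappa'\tau^{-e'}$ and $(e,e')=(r,s)/\gcd(r,s)$.
The point $(X_u,Y_u)$ lies on $\ell$ and on the preimage of $\ell'$ under the scaling.
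These two lines are distinct.
If they were equal, $\ell$ would be invariant under all scalings $(\tau^e,\tau^{-e'})$, and $z$ would be constant on it.
Their intersection point is defined over $\KK(\tau)$, which proves the lemma.

A kernel is a sum of kernels supported on single Galois orbits of pairs $(u,v)$.
By lemma 1, on one orbit we have
\[
N^{[\mu]}dz=(\kappa\tau^e)^\mu R(\tau)\,d\tau ,
\]
where $R$ can be any rational function.
From now on we allow coefficients in the ring $A$ generated over $\KK$ by $\mu$ and all $1/(\mu+c)$, $c\in\QQ$.
Call a kernel {\it exact} if $N^{[\mu]}=dP^{[\mu]}/dz$ for a kernel $P$.
Call it {\it elementary} if it lives on one orbit and $R=1/(\tau-\tau_0)$, where $\tau_0\neq0$ if $e>0$.
Partial fractioning and the identities
\[
\tau^{e\mu+k-1}d\tau=\frac{d\,\tau^{e\mu+k}}{e\mu+k},\qquad
\frac{\tau^{e\mu}d\tau}{(\tau-\tau_0)^{k+1}}=-\frac1k\,d\frac{\tau^{e\mu}}{(\tau-\tau_0)^k}+\frac{e\mu}{k}\frac{\tau^{e\mu-1}d\tau}{(\tau-\tau_0)^k}
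\]
write every kernel as an $A$-linear combination of elementary and exact ones.

For an elementary kernel $E$, let $\tilde E$ be the kernel with $\tilde E^{[\mu]}=E^{[\mu+1]}$.
Put $\phi=\kappa\tau_0^e$, read as $\kappa$ for $e=0$.
Then
\begin{equation}
\label{shift}
\bigl(\tilde E-\phi E\bigr)^{[\mu]}dz=(\kappa\tau^e)^\mu\,\kappa\,\frac{\tau^e-\tau_0^e}{\tau-\tau_0}\,d\tau
\end{equation}
has no pole at $\tau_0$.
Hence $\tilde E-\phi E$ is exact.

\subsection{A recurrence in the exponent}
\label{sec:rec}

Choose an auxiliary line $\ell_*$ with equation $X+\omega_*Y=1$, and a sheet $*$ of it.
For all but finitely many $\omega_*\in\QQ$ it is not a scaled copy of any of the lines $\ell_j$.
By lemma 1, $X_*/X_u$ is then non-constant for every sheet $u$ of every $\ell_j$.

We treat $\mu$ as a formal large parameter.
On the space $(X_*/X_u)^\mu\,\Omega((1/\mu))$ the operator $d/dz$ is bijective, because
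\[
g'+\mu\,g\,\frac{d}{dz}\ln\frac{X_*}{X_u}=f
\]
determines $g$ order by order.
Take a chain of kernels $N_1,\dots,N_w$, in which $N_w$ starts from $\ell_*$ and all other lines are among the $\ell_j$.
Define a column $J[N_1,\dots,N_w]$ with entries $(X_*/X_u)^\mu g_u(\mu)$ by
\begin{equation}
\label{J}
\frac{d}{dz}J[N_1,\dots,N_w]=N_1^{[\mu]}\,J[N_2,\dots,N_w].
\end{equation}
For the empty chain, $J$ is the unit column belonging to the sheet $*$.
No constants of integration occur.

The series $g_u$ will turn out to be formal Laplace transforms of polylogarithms in a new variable $t$.
Let $\cH$ be the smallest $\Omega$-algebra of germs at $t=1$ which contains
\[
t^c\quad(c\in\QQ),\qquad\frac1{1-\chi t}\quad(\chi\in\Omega,\ \chi\neq1),
\]
and is closed under $h\to\int_1^th\,dt/t$.
It is also closed under $t\,d/dt$.
For $h(e^{-\zeta})=\sum_kh_k\zeta^k/k!$ put $\Lambda h=\sum_kh_k\mu^{-k-1}$.
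Then $\Lambda1=1/\mu$ and
\[
(\Lambda h)(\mu+c)=\Lambda(t^ch),\qquad
\mu\,\Lambda h=h(1)-\Lambda\Bigl(t\frac{dh}{dt}\Bigr),\qquad
\frac1\mu\Lambda h=-\Lambda\int_1^th\,\frac{dt}t .
\]
The space $\cB=\Omega[\mu]+\Lambda\cH$ is therefore closed under rational shifts of $\mu$ and under multiplication by $A$.
Moreover, for $g\in\Omega((1/\mu))$ and $\chi\neq1$,
\begin{equation}
\label{solve}
g(\mu)-\chi\,g(\mu+1)\in\cB\quad\Longrightarrow\quad g\in\cB .
\end{equation}
Indeed, the operator on the left is injective on $\Omega((1/\mu))$ and bijective on $\Omega[\mu]$, and on $\cH$ it acts as multiplication by $1-\chi t$.

\medskip
\noindent{\bf Lemma 2.} {\it For every chain, all $g_u$ lie in $\cB$.}

\medskip
The proof is a recursion in the length $w$, which is trivial for $w=0$.
If one kernel is exact, $N_j^{[\mu]}=dP^{[\mu]}/dz$, integration by parts gives
\begin{equation}
\label{ibp}
J[\dots,N_{j-1},N_j,N_{j+1},\dots]=J[\dots,N_{j-1}P,N_{j+1},\dots]-J[\dots,N_{j-1},PN_{j+1},\dots].
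\end{equation}
For $j=1$ the first term on the right is $P^{[\mu]}J[N_2,\dots]$, and for $j=w$ the second term is absent.
The chains on the right are shorter and still start from $\ell_*$.

It remains to treat a chain of elementary kernels $E_j$, with constants $\phi_j$.
By uniqueness of the formal integration, the shift $\mu\to\mu+1$ replaces each $E_j$ by $\tilde E_j$.
Multilinearity gives
\begin{equation}
\label{rec}
J(\mu+1)-\phi_1\cdots\phi_w\,J(\mu)=\sum_{j=1}^w\phi_1\cdots\phi_{j-1}\,
J[E_1,\dots,E_{j-1},\tilde E_j-\phi_jE_j,\tilde E_{j+1},\dots,\tilde E_w].
\end{equation}
By eq.~(\ref{shift}) every chain on the right contains an exact kernel, so eq.~(\ref{ibp}) shortens it.
The entry $u$ of eq.~(\ref{rec}) now says that
\[
g_u(\mu)-\chi\,g_u(\mu+1)\in\cB,\qquad\chi=\frac{X_*}{\phi_1\cdots\phi_w\,X_u}.
\]
As $\chi$ is non-constant, eq.~(\ref{solve}) applies and the lemma follows.

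As an example, take one elementary kernel with $e=\kappa=1$.
Eq.~(\ref{rec}) reads $J(\mu+1)-\tau_0J(\mu)=\tau^{\mu+1}/(\mu+1)$.
Its solution is $g=\Lambda h$ with $h=-\chi t/(1-\chi t)$ and $\chi=\tau/\tau_0$.

\subsection{Summation and choice of the base point}
\label{sec:sum}

Fix a generic point $(z,z_0,x)$ and a path from $t=0$ to $t=1$ which avoids the singularities of the finitely many functions $h$ involved.
We replace each $\Lambda h$ by
\begin{equation}
\label{lap}
\int_0^1t^{\mu-1}h(t)\,dt ,
\end{equation}
and leave polynomials in $\mu$ unchanged.
The integral converges for large $\mathrm{Re}\,\mu$, locally uniformly in the variables.
The replacement is $\Omega$-linear, and it commutes with $d/dz$ and with multiplication by $\mu$.
The resulting analytic columns $\hat J$ therefore satisfy eq.~(\ref{J}).

At $t=0$ the function $h$ has an expansion in terms $t^c\ln^kt$, with coefficients in $\cM$.
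Subtracting finitely many of these terms and integrating them explicitly continues (\ref{lap}) meromorphically in $\mu$.
The Laurent coefficients at $\mu_0$ consist of the expansion coefficients and of convergent integrals of $t^{\mu_0-1}\ln^kt$ times the subtracted function.
After a substitution $t\to t^q$, these are iterated integrals of rational one-forms.
By (P2) and (P3), all Laurent coefficients of $\hat J$ at $\mu_0$ lie in $\cM$.

To recover the integral (\ref{I}), append to its kernels a kernel $N_{w+1}$ from $\ell_*$ to $\ell_w$ with entries $e_i(u)/(z-z_0)$.
Continue in $z$ to a punctured neighbourhood of $z_0$, where the other kernels are regular.
Eq.~(\ref{J}) gives
\[
\hat J[N_{w+1}]=C\ln(z-z_0)+\mbox{holomorphic},\qquad C_u=\Bigl(e_i(u)\,(X_*/X_u)^\mu\Bigr)\Big|_{z=z_0}.
\]
Integrating $w$ more times, we find
\[
\hat J[N_1,\dots,N_{w+1}]=I(z,z_0)\,C\,\ln(z-z_0)+\mbox{holomorphic}.
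\]
The change of this column along a small loop around $z_0$ is $2\pi i\,I(z,z_0)C$, which is entire in $\mu$.
Its value at $\mu_0$ is the change of the constant Laurent coefficient of $\hat J$, and so lies in $\cM$.
As $i$ varies, the columns $C$ form an invertible matrix, which is algebraic at $\mu=\mu_0$.
Hence $I(z,z_0)$ has entries in $\cM$.
This proves the proposition and part (b) of the theorem.

\section{Sums which are not polylogarithmic}
\label{sec:nec}

This section proves part (a).
After a test for abelian integrals, I reduce the depth to one or two and treat these cases directly.

\subsection{A test for abelian integrals}
\label{sec:test}

The following statement is proved in the appendix.

\medskip
\noindent{\bf Lemma 3.} {\it Let $f\in\cM$ be a function of one variable.
If no branch of $f$ has a logarithm in its expansion at any point, then $f$ is algebraic.}

\medskip
Let $\Phi$ be a primitive of an algebraic differential without residues.
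Suppose that at one point a branch of $\Phi$ contains only non-integer powers.
Suppose that at another point a branch equals a non-zero constant plus non-integer powers.
Then $\Phi\notin\cM$.
Otherwise $\Phi$ would be algebraic by lemma 3, and we could form the mean of its conjugates.
Averaging first over the local monodromy at the first point shows that this mean is zero.
At the second point the same argument shows that it is the non-zero constant.

\subsection{Reduction of the depth}

Three operations lead from a polylogarithmic sum (\ref{S}) to another one.
They preserve $\cM$ by (P1) and (P2), separately at each order in the remaining $\eps$'s.
In the variables $y_j=x_1\cdots x_j$ the monomial in $S$ is $\prod_j y_j^{n_j-n_{j+1}}$, with $n_{d+1}=0$.

First, the coefficient of $y_j^1$ for $j<d$ sets $n_j=n_{j+1}+1$.
After a shift of the outer indices this merges $h_j$ and $h_{j+1}$ into one term.
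Parameters change only by integers.

Second, the coefficient of $y_d^0$ sets $n_d=0$ and removes the innermost level.

Third, put $\eps=0$ in $h_1$ and apply a power of $x_1\partial/\partial x_1$.
The new term is positive for $n>0$ and behaves like $n^{\gamma-1}$, with a rational $\gamma>0$.
Multiply by $(1-x_1)^\gamma$ and let $x_1\uparrow1$.
For each $n_2$ the sum over $n_1$ tends to $\Gamma(\gamma)$, and it is bounded uniformly in $n_2$.
By dominated convergence this removes the outermost level.

For $0\le i<j\le d$, let the {\it block} $(i,j]$ be the term obtained by merging $h_{i+1},\dots,h_j$.
Its imbalance is $m_j-m_i$.
If $S$ is polylogarithmic, so are the single sum over any block and the double sum over any two adjacent blocks.

\subsection{Single sums}
\label{sec:single}

Let $\sum_nh(n)z^n$ be polylogarithmic, with imbalance $m\neq0$.
I show that $L$ has finite monodromy, that $\gamma(m)\neq0$, and that (C2) holds.
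Only the last step uses a non-zero order in $\eps$.

The sequences whose generating series lies in $\cM$ form a space closed under shifts and under multiplication by polynomials in $n$.
At $\eps=0$ we have $h(n)=R(n)V(n)$ with $R$ rational.
Hence $F=Q(\theta)F_0\in\cM$ for some polynomial $Q\neq0$, where $F_0=\sum_nV(n)z^n$.
Note that $LF_0$ is constant.

The function $F$ is not single-valued.
Otherwise it would be rational, with its only finite pole at $z=1$.
Then $Q(n)V(n)$ would be a polynomial for large $n$, and $m$ would vanish.
The differences of the branches of $F$ thus span a non-zero invariant subspace of $Q(\theta)\ker L$.
As $\ker L$ is irreducible, this subspace is isomorphic to $\ker L$.
By (P1), a normal subgroup of finite index acts on it unipotently.
The vectors fixed by this subgroup form a non-zero invariant subspace, so the subgroup acts trivially.
The monodromy of $L$ is therefore finite.
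Consequently the $\alpha_i$ are distinct modulo $\ZZ$, and so are the $\beta_i$.
The pseudo-reflection at $z=1$ has finite order, so $\delta\notin\ZZ$, which means $\gamma(m)\neq0$.

Suppose next that $m(0)=0$.
The series $F_0$ is annihilated by $\theta L$, an operator of the form (\ref{L}) and of order $p+1$.
Its exponents are $0,1-\beta_i$ at $0$ and $1,\alpha_i$ at $\infty$, in both cases distinct modulo $\ZZ$.
Its special exponent at $1$ is $\delta$.
No branch of $F$ contains a logarithm, so $F$ is algebraic by lemma 3.
Subtract from $F$ the mean of its conjugates.
The difference lies in $Q(\theta)\ker L$ and is single-valued at $0$.
Since no $1-\beta_i$ is an integer, it vanishes.
So $F$ is rational, which we have excluded.

Finally, suppose that $m(c)=0$ for a parameter $c$ of $h$.
Differentiation with respect to the corresponding $\eps$ shows that $R(n)V(n)\psi(n+c)$ has its generating series in $\cM$, where $\psi=\Gamma'/\Gamma$.
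Shift this sequence by $k$, and let $P(n)$ be the product of the numerators of $R(n)$ and $R(n+k)V(n+k)/V(n)$.
Then
\[
P(n)V(n)\bigl(\psi(n+c+k)-\psi(n+c)\bigr)=P(n)V(n)\sum_{l=0}^{k-1}\frac1{n+c+l}
\]
also has its generating series in $\cM$.
Because $m(c)=0$, the number of zeros of $P$ in $-c+\ZZ$ is bounded independently of $k$.
We can therefore choose an arbitrarily large $c'=c+l$ with $P(-c')\neq0$.
Clearing all the other poles gives
\[
P_1(\theta)W\in\cM,\qquad W=\sum_n\frac{V(n)z^n}{n+c'},
\]
with a polynomial $P_1$ such that $P_1(-c')\neq0$.

Let $y(z)=(1-z)^\delta(1+\dots)$ be the algebraic solution of $L$ with exponent $\delta$ at $z=1$.
By (H1) for $\theta L$, near $z=1$ the function $F_0$ is holomorphic plus a multiple of $y$.
The multiple is not zero, since $F_0$ has radius of convergence $1$.
From $(\theta+c')W=F_0$ we see that the change of $W$ around $z=1$ is a non-zero multiple of $z^{-c'}\Phi$, where
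\[
\Phi(z)=\int_1^zt^{c'-1}y(t)\,dt
\]
is integrated term by term at $t=1$.
Now $P_1(\theta)z^{-c'}\Phi$ equals $P_1(-c')z^{-c'}\Phi$ plus an algebraic function.
Hence $\Phi\in\cM$.

On the other hand, $d\Phi$ has no residues, because none of $\delta$, $c'-\beta_i$ and $c'-\alpha_i$ is an integer.
At $z=1$ the function $\Phi$ contains only non-integer powers.
At $z=0$ it is a sum of non-integer powers and of the constant
\[
-\int_0^1t^{c'-1}y(t)\,dt=-\Gamma(\delta+1)\,c'^{\,-\delta-1}\bigl(1+O(1/c')\bigr).
\]
Here the finite part is taken at $t=1$, and the estimate is Watson's lemma.
The constant is non-zero for large $c'$, in contradiction with subsection \ref{sec:test}.

\subsection{Double sums}

Suppose that $m_i$, $m_j$, $m_l$ are pairwise different for some $0\le i<j<l\le d$.
Consider the double sum over the blocks $(i,j]$ and $(j,l]$ at $\eps=0$, and call its variables $x_1,x_2$.
After applying powers of $x_1\partial/\partial x_1$ and $x_2\partial/\partial x_2$, its terms behave like $n_1^{\gamma_1-1}$ and $n_2^{\gamma_2-1}$ with $\gamma_1,\gamma_2>1$.
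By subsection \ref{sec:single}, applied to the blocks $(i,j]$, $(j,l]$ and $(i,l]$, none of $\gamma_1$, $\gamma_2$ and $\gamma_1+\gamma_2$ is an integer.

Put $x_1=1-\eta(1-t)$ and $x_2=1-\eta t$ with $0<t<1$.
Multiplied by $\eta^{\gamma_1+\gamma_2}$, the double sum is asymptotically a Riemann sum.
Its limit for $\eta\downarrow0$ is
\[
\iint\limits_{u_1>u_2>0}\!\!u_1^{\gamma_1-1}u_2^{\gamma_2-1}e^{-(1-t)u_1-tu_2}\,du_1du_2
=\frac{\Gamma(\gamma_1+\gamma_2)}{(1-t)^{\gamma_1}t^{\gamma_2}}\int_0^tv^{\gamma_2-1}(1-v)^{\gamma_1-1}dv .
\]
By (P2) the incomplete beta function on the right would lie in $\cM$.
But its differential has no residues, it has only non-integer powers at $t=0$, and its constant term at $t=1$ is $B(\gamma_1,\gamma_2)\neq0$.
This contradicts subsection \ref{sec:test}.

So $m_0=0,m_1,\dots,m_d$ take at most two values, which is (C1).
Choose $j$ with $m_j=m\neq0$.
The block $(0,j]$ gives (C3) and $m(0)\neq0$.
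Every level $l$ belongs to a block of imbalance $\pm m$: take $(0,l]$ if $m_l=m$, and otherwise $(0,j]$ for $l<j$ or $(j,l]$ for $l>j$.
Subsection \ref{sec:single} now gives the rest of (C2).
This proves part (a).

\section{Applications}
\label{sec:appl}

\subsection{Iterated binomial sums}

For integers $r,s\ge1$, $b_j$ and $k_j$ consider
\begin{equation}
\label{ibs}
\sum_{n_1>\dots>n_d\ge1}\;\prod_{j=1}^d\binom{(r+s)n_j}{rn_j}^{b_j}\frac{x_j^{n_j}}{n_j^{k_j}} .
\end{equation}
The case $r=s=1$ contains the infinite versions of the sums of \cite{ABRS}.
The imbalance $m$ of the binomial coefficient has $m(0)=-1$, and $m_j=(b_1+\dots+b_j)\,m$.
By (H3), a multiple $Bm$ with $|B|\ge2$ violates (C3).
The theorem therefore shows that (\ref{ibs}) lies in $\cM$ if and only if the partial sums $b_1+\dots+b_j$ all lie in $\{0,1\}$ or all lie in $\{0,-1\}$.

For instance, the patterns $(1,-1,1,-1,\dots)$ give polylogarithms in every depth, while $(1,-1,-1)$ does not.
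In the polylogarithmic cases one may insert, at any level, arbitrary products of the harmonic sums $S_k(rn_j)$, $S_k(sn_j)$ and $S_k((r+s)n_j)$.
The result is still a combination of sums (\ref{T}).

\subsection{Conjugation at half-integer values}

The sums of types C and D in \cite{MUW} are, up to signs and boundary terms, binomial convolutions
\begin{equation}
\label{conv}
\sum_{l=0}^n\binom nl f(l)\,f'(n-l)
\end{equation}
of products of powers, Gamma functions and nested sums.
I show that around half-integers they reduce to nested inverse binomial sums.

Take $V(n)=n!/(\frac12)_n$, and let $\KK$ consist of the algebraic functions of all variables present.
Let $\cN$ be the smallest $\KK$-space of sequences which contains the finite sequences and is closed under the following operations: shifts, multiplication by $n$, division by $n+c$ with $2c\in\ZZ$, and solving eq.~(\ref{grec}) with $B\in\{0,1\}$ and $\eta\in\KK^\times$.
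A shift only splits off a boundary term.
So $\cN$ is spanned by the finite sequences and by the nested sums $f_1(n)$ of eq.~(\ref{fg}), with arbitrary $\eta_j$, arbitrary lower limit and poles in $\frac12\ZZ$.
It contains the $\eps$-coefficients of the factors in types C and D, if these are balanced and have half-integer parameters.

The space $\cN$ is closed under the convolution (\ref{conv}).
To prove this, let $\cE$ be the set of Laurent series in $t$ which lie in a $\KK[t^{\pm1}]$-module with generators $E_1,\dots,E_k$ such that
\begin{equation}
\label{E}
\Bigl(t\frac d{dt}+c_i-y_it\Bigr)E_i\in\sum_{j<i}\KK[t^{\pm1}]E_j,\qquad 2c_i\in\ZZ,\quad y_i\in\KK .
\end{equation}
The products $E_iE'_j$ of two such families, ordered lexicographically, obey eq.~(\ref{E}) with $c_i+c'_j$ and $y_i+y'_j$.
So $\cE$ is a ring.
It remains to see that $f\in\cN$ if and only if $\sum_nf(n)t^n/n!\in\cE$.
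On the sequence $f$, the operator in eq.~(\ref{E}) acts as
\[
f(n)\to(n+c)f(n)-y\,n\,f(n-1).
\]
For $y=0$ its inversion is a division by $n+c$.
For $y\neq0$ it is the solution of eq.~(\ref{grec}), up to shifts and rational factors with zeros and poles in $\frac12\ZZ$.
Here $B=0$ for $c\in\ZZ$, and $B=1$ otherwise.
Shifts and multiplication by $n$ correspond to differentiation, integration and $t\,d/dt$.
The operations which generate $\cN$ thus correspond to those which generate $\cE$, and the claim follows.

Now multiply an element of $\cN$ by a balanced half-integer term $h(n)$, or by $h(n)/V(n)$.
Expand in $\eps$ and sum against $z^n$.
The result is a combination of sums (\ref{T}), in the second case with $V$ replaced by $1/V$ and $B_j$ by $1-B_j$ for $j\ge1$.
It lies in $\cM$ by sect.~\ref{sec:algo}.

An example is the Lauricella function in $k$ variables,
\[
F_A(a;b_1,\dots,b_k;c_1,\dots,c_k;x)=\sum_{n=0}^\infty\frac{(a)_n}{n!}\,f(n),
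\]
where $f$ is the binomial convolution of the $k$ sequences $x_i^n(b_i)_n/(c_i)_n$.
Let all parameters be positive elements of $\frac12\ZZ$, and suppose that for no $i$ one has both $b_i\notin\ZZ$ and $c_i\in\ZZ$.
Then the $\eps$-coefficients of each sequence lie in $\cN$.
The expansion of $F_A$ in all its parameters therefore consists of multiple polylogarithms, to all orders and for every $k$.
The case $k=2$ is Appell's function $F_2$.

\section{Summary and conclusions}
\label{sec:concl}

For nested sums with arbitrary rational parameters, a polylogarithmic expansion requires that the accumulated imbalance takes at most one non-zero value.
This value must belong to an algebraic hypergeometric equation, and it must involve the class of $0$ and the classes of all parameters.
For every imbalance of binomial type I gave an algorithm which produces the expansion.
This removes the restriction of \cite{W} to a single unbalanced fraction in the outermost sum.
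It also yields an exact criterion for half-integer sums and extends the conjugation algorithms to half-integers.

Two limitations remain.
The necessary conditions refer to independent variables, so special values of the $x_j$ or relations among the $\eps$'s can give further polylogarithmic cases.
Also, I do not know whether (C1)--(C3) are sufficient when $m$ is sporadic.
Such an $m$ is not contained in a family with a free exponent of the kind used in sect.~\ref{sec:algo}.
The recent theorem that periods of mixed Tate motives over number fields are polylogarithmic \cite{KRS} concerns numbers, and does not answer this question about functions.

\begin{appendix}
\section{Polylogarithms without logarithmic singularities}

Here I prove lemma 3, which is a statement of Liouville type.
By (P1) there is a compact Riemann surface on which $f$ is a combination, with meromorphic coefficients, of iterated integrals of forms $d\ln g_1,\dots,d\ln g_k$.
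We may take the $g_i$ multiplicatively independent modulo constants.
Their divisors are then linearly independent.

Collect the iterated integrals into a generating series in non-commuting letters $\mathsf e_1,\dots,\mathsf e_k$, truncated at the weight of $f$.
The monodromy on the punctured surface multiplies this series by elements of the unipotent group $\mathcal U$ generated by all $\exp(\lambda\mathsf e_i)$, $\lambda\in\mathbb C$.
A small loop around a point $P$ gives a conjugate of
\[
\exp\Bigl(2\pi i\sum_j\mathrm{ord}_P(g_j)\,\mathsf e_j\Bigr).
\]
Since the divisors are independent, these elements span the abelianisation of $\mathcal U$.
They therefore generate a Zariski dense subgroup.

It follows that the linear relations among the functions involved, which are preserved by the monodromy, are preserved by $\mathcal U$.
So $\mathcal U$ acts algebraically on the span of the branches of $f$.
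If no branch contains a logarithm, every small loop acts trivially on this span.
By density the whole group acts trivially.
Thus $f$ is single-valued on the punctured surface.
Having moderate growth, it is meromorphic on the compact surface and hence algebraic.
\end{appendix}

\end{document}
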